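\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gl}{\mathfrak l}
\newcommand{\go}{\mathfrak o}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ord}{\operatorname{ord}}
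\newcommand{\off}{\operatorname{off}}
\newcommand{\Nm}{\mathrm N}

\begin{document}

\title[Determinants of Gaussian periods]
{Determinants of Gaussian periods in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a reciprocity law for the determinant of the finite Fourier
transform on an eigenspace of a cyclic group of automorphisms.
It gives a deterministic algorithm which evaluates the determinant of the
matrix of Gaussian periods of any fixed length modulo $m$ in time
polynomial in $\log m$, without factoring $m$.
For prime moduli it follows that computing Gauss sums of a fixed order
is equivalent, in polynomial time, to computing one product of Wilson type.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In 1921 Schur \cite{schur} derived the sign of the quadratic Gauss sum
from the matrix of the finite Fourier transform. Write
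$e(x)=\exp(2\pi ix)$. The decisive step is the following evaluation.

\begin{thm}[Schur]
For odd $m$,
\[
\det\bigl(m^{-1/2}e(st/m)\bigr)_{0\le s,t<m}=i^{m(m-1)/2}.
\]
\end{thm}

This matrix breaks into blocks under any group of multipliers modulo $m$,
and our subject is the determinant of a single block.
Fix $n\ge2$. Let $m$ be prime to $n$, and let $r$ be a root of the $n$th
cyclotomic polynomial modulo $m$. Multiplication by $r$ divides the nonzero
residues into orbits of length $n$. Let $S\subset\{1,\dots,m-1\}$ consist of
the least element of each orbit. For an $n$th root of unity $\zeta\ne1$ we put
\[
\Delta(m,r,\zeta):=
\det\Bigl(m^{-1/2}\sum_{k=0}^{n-1}\zeta^k e(r^kst/m)\Bigr)_{s,t\in S}.
\]
This matrix of twisted Gaussian periods is unitary, of size $(m-1)/n$.
The problem is to find the argument of its determinant.

For $n=2$ we again have a Vandermonde determinant. For larger $n$ the
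problem is much harder, even when $m=p$ is prime. In that case $\Delta$ is,
up to an elementary factor, the quotient of a Gauss sum of order $n$ by the
root of unity which represents $(\prod_{s\in S}s)^2$ modulo $p$
(Proposition \ref{prop:gauss}). For $n=3$ and $n=4$, quotients of this kind
are the subject of conjectures of Cassels \cite{cassels} and Loxton, which
Matthews \cite{mat1,mat2} proved by means of elliptic functions with complex
multiplication. His quartic formula involves only a square root and residue
symbols, so it can be evaluated by Euclid's algorithm. We refer to
\cite{be,bew} for the history. Elliptic curves have no automorphisms of
order $5$ or of order greater than $6$. When $n\nmid12$, the published
methods known to us need time at least a fixed power of $m$.

\bigskip

Our first result removes this cost for every $n$, and for composite moduli
as well.

\begin{thm}[Theorem \ref{thm:algorithm}]\label{thm:intro_alg}
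Fix $n$. There is a deterministic algorithm which, given $m$, $r$, $\zeta$
and $b$, computes $\Delta(m,r,\zeta)$ to within $2^{-b}$ in time polynomial
in $\log m$ and $b$.
\end{thm}

The algorithm uses no unproved hypothesis and no factorization of $m$.
Like the algorithms for Jacobi symbols and Dedekind sums, it comes from a
reciprocity law, which is our second result.

Let $G$ be a cyclic group of permutations of the coordinates of $\Z^N$,
and let $\rho$ be a character of $G$. We call a real matrix
\emph{dominant} if in each row the diagonal entry exceeds three times the
sum of the absolute values of the others. For a dominant integer matrix $A$
commuting with $G$, we write the determinant of the Fourier transform of
$\Z^N/A\Z^N$ on the $\rho$-eigenspace as
\[
\exp\bigl(i\Lambda(G,\rho,A)\bigr)\,e\bigl(\omega(G,\rho,A)\bigr).
\]
Here $\Lambda$ is an explicit combination of the arguments of the eigenvalues
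of $A$, given in Definition \ref{defn:Lambda}, and $\omega\in\R/\Z$.

\begin{thm}[Theorem \ref{thm:reciprocity}]\label{thm:intro_rec}
Let $A$ and $B$ be dominant integer matrices commuting with $G$. For
$I\subset\{1,\dots,N\}$, let $A_I$ be obtained from $A$ by replacing the rows
indexed by $I$ with those of $B$, and let $G_I$ be the stabilizer of $I$. Then
\[
\omega(G,\rho,A+B)=\sum_{I\bmod G}\omega(G_I,\rho,A_I)+q,
\]
where $q$ is a rational number given explicitly by sums of affine functions
over the lattice points of polytopes. The number and the dimensions of these
polytopes are bounded in terms of $N$.
\end{thm}

We note a consequence for Gauss sums. Let $m=p$ be prime, and let $\chi$ be
the character with $\chi(x)=e(j/n)$ when $x^{(p-1)/n}\equiv r^j$. Let
$g(\chi)=\sum_x\chi(x)e(x/p)$. We have $(\prod_{s\in S}s)^2\equiv r^k$ for
some $k$, and we put $w(\chi)=e(k/n)$.

\begin{cor}\label{cor:gauss}
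For fixed $n$, the number $g(\chi)/w(\chi)$ can be computed from $p$ and $r$
in deterministic polynomial time. Hence the computations of $g(\chi)$ and of
$w(\chi)$ are equivalent in polynomial time.
\end{cor}

We do not obtain a polynomial time algorithm for $g(\chi)$ itself. The factor
$w(\chi)$ remains, just as $((p-1)/2)!$ remains in Matthews' quartic formula.
Also, the exponent in our running time grows with $n$.

\bigskip

The proof of Theorem \ref{thm:intro_rec} is by deformation. The Fourier
transform of $\Z^N/(A+B)\Z^N$ evaluates monomials at the solutions of
$x^{a_i}x^{b_i}=1$, where $a_i$ and $b_i$ are the rows of $A$ and $B$.
We replace $x^{b_i}$ by $(x^{b_i}+t)/(1+tx^{b_i})$. For $0\le t<1$ the
solutions stay on the unit torus, and a suitable evaluation matrix stays
unitary. As $t\to1$ it splits into the Fourier transforms attached to the
$A_I$. A fixed point formula, applied at complex values of $t$, tells us how
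much the argument of the determinant has changed.

Several ingredients have precedents. Systems with only real solutions,
whose counting measures have Fourier coefficients supported in a union of
orthants, underlie the Fourier quasicrystals of Kurasov and Sarnak \cite{ks}
and of Alon, Kummer, Kurasov and Vinzant \cite{akkv}. Labelling the solutions
by integer vectors follows Yang and Yang \cite{yy}. Our orthonormal functions
are modelled on the Takenaka--Malmquist functions and on Clark's theorem
\cite{clark} in one variable. Lemma \ref{lem:trace} uses the usual
localization proof of the Lefschetz formula for coherent sheaves
\cite{donovan}. Kubota \cite{kubota} and Hill \cite{hill} used lattice point
counts in fundamental domains to study power residue symbols.

\bigskip

Section \ref{sec:det} defines the determinants and treats monomial maps.
Section \ref{sec:deform} constructs the deformation, and Section
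\ref{sec:rec} derives the reciprocity law from it. The algorithm is given in
Section \ref{sec:alg}, and prime moduli are discussed in Section
\ref{sec:gauss}.

\bigskip
\noindent
{\bf Notation.}
The group $G$ is always finite and cyclic. For a $G$-set $X$, we write
$\C[X]$ for the space of functions on $X$, $\delta_x$ for the characteristic
function of $x$, $G_x$ for its stabilizer, and $X^g$ for the fixed set of $g$.
A character and its restrictions are denoted by the same letter. The floor
$\lfloor\cdot\rfloor$ and the fractional part $\{\cdot\}$ are applied to
vectors entrywise, and $\one=(1,\dots,1)$. ``Bounded'' means bounded in terms
of $n$ and $N$. ``Computable'' means computable deterministically in time
polynomial in the length of the input and in the number of digits required.

\section{Determinants on eigenspaces}\label{sec:det}

This section fixes bases of the eigenspaces and evaluates two simple kinds of
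determinants.

\subsection{Definitions}
Let $X$ be a finite $G$-set with a total order, which need not be invariant.
Subsets of $\Z^k$ are ordered lexicographically. We let $G$ act on functions
by $(gf)(x)=f(gx)$, and put
\[
\C[X]_\rho:=\{f\in\C[X]\mid f(gx)=\rho(g)f(x)\}.
\]
Suppose that $x$ is the least element of its orbit and that $\rho$ is trivial
on $G_x$. Let $f_x$ be supported on $Gx$, with $f_x(gx)=\rho(g)|Gx|^{-1/2}$.
These functions, ordered by $x$, form an orthonormal basis of $\C[X]_\rho$.

\begin{defn}
For an equivariant isomorphism $E\colon\C[Y]\to\C[X]$, we denote by
$\det_{G,\rho}E$ the determinant of $\C[Y]_\rho\to\C[X]_\rho$ in these bases.
\end{defn}

This is multiplicative under composition.

\begin{lem}\label{lem:block}
Let $Z$ be an ordered $G$-set, and let $X=\bigsqcup_{z\in Z}X_z$ and
$Y=\bigsqcup_{z\in Z}Y_z$ be $G$-sets over $Z$, ordered first by $z$.
If $E=\bigoplus_zE_z$ is an equivariant isomorphism, then
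\[
\det\nolimits_{G,\rho}E=\prod_{z\bmod G}\det\nolimits_{G_z,\rho}E_z.
\]
Here and below, $z\bmod G$ runs through the least elements of the orbits.
\end{lem}
\begin{proof}
Restriction identifies $\C[X]_\rho$ with $\bigoplus_{z\bmod G}\C[X_z]_\rho$.
It matches the ordered bases up to the factors $|Gz|^{-1/2}$, and the same
factors occur for $Y$.
\end{proof}

For a nonsingular integer matrix $A$ of size $k$, we put
\[
X_A:=\Z^k\cap A[0,1)^k,\qquad Y_A:=\Z^k\cap{}^tA[0,1)^k,
\]
and identify these sets with $\Z^k/A\Z^k$ and $\Z^k/{}^tA\Z^k$. They are dual
under $e(\xi\cdot A^{-1}x)$. The Fourier transform is the unitary map
\[
F_A\colon\C[Y_A]\to\C[X_A],\qquad
(F_Af)(x)=|\det A|^{-1/2}\sum_{\xi\in Y_A}e(\xi\cdot A^{-1}x)f(\xi).
\]
If $G$ acts on $X_A$ by automorphisms, we let it act on $Y_A$ so as to preserve
the pairing. Then $F_A$ is equivariant. For $A=(m)$, with a generator $g$ of
$G$ acting as $r$ and with $\rho(g)=\zeta^{-1}$, we have
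\begin{equation}\label{eq:Delta}
\det\nolimits_{G,\rho}F_A=\Delta(m,r,\zeta).
\end{equation}

\subsection{Monomial maps}
A \emph{floor expression} is a function on $\Z^k$ built from the coordinates
and rational constants by additions, multiplications by rational constants,
and floors. A subset of a given box in $\Z^k$ is \emph{elementary} if it is
defined by a Boolean combination of inequalities between floor expressions.
A map is \emph{elementary} if its domain is divided into elementary sets, on
each of which it is given by floor expressions. We always require $k$ and the
numbers of operations and pieces to be bounded. The rational constants are
part of the input. For example, $X_A$ is elementary, and so is the reduction
map $x\mapsto x-A\lfloor A^{-1}x\rfloor$.

Introduce one integer variable for each floor. The sum of an elementary
function over an elementary set then becomes a bounded number of sums of
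affine functions over the lattice points of rational polytopes of bounded
dimension. After scaling and adding a constant, such a sum is the number of
lattice points under the graph of the function. Barvinok \cite{barvinok}
proved that the lattice points of a rational polytope of fixed dimension can
be counted in polynomial time. Hence these sums are exactly computable.

\begin{lem}\label{lem:monomial}
Let $X$ and $Y$ be elementary sets with elementary actions of $G$. Let
$E\delta_y=e(h(y))\delta_{\iota(y)}$ be an equivariant isomorphism, with $h$
and $\iota$ elementary. Then $\det_{G,\rho}E=e(q)$, where $q$ is a bounded
number of sums of the above kind added together. In particular $q$ is rational
and computable.
\end{lem}
\begin{proof}
The $y$ which index the basis of $\C[Y]_\rho$ form an elementary set $Y'$.
For $y\in Y'$ write $\iota(y)=g_yx_y$, with $x_y$ least in its orbit. Then
\[
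Ef_y=e(h(y))\rho(g_y)^{-1}f_{x_y}.
\]
We may take $g_y$ to be constant on each of a bounded number of elementary
sets. The sign of the permutation is determined by the size of the elementary
set $\{(y,y')\in Y'\times Y'\mid y<y',\ x_y>x_{y'}\}$.
\end{proof}

\section{A deformation of the Fourier transform}\label{sec:deform}

We now join $F_{A+B}$ to $\bigoplus_IF_{A_I}$ by a path of equivariant unitary
maps. In this section and the next, $G$ acts on $\Z^N$ by permuting the
coordinates.

\subsection{Dominant matrices}
For $c\in\R^N$ we put $\off_i(c)=\sum_{j\ne i}|c_j|$, and call $c$
\emph{$i$-dominant} if $c_i>3\off_i(c)$. These vectors form a convex cone.
By Gershgorin's theorem the eigenvalues of a dominant matrix have positive
real part, so its determinant is positive. Hence:
\begin{equation}\label{eq:independent}
\text{if $\textstyle\sum_iv_i=0$, and each $v_i$ is $0$ or $\pm$ an
$i$-dominant vector, then all $v_i=0$.}
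\end{equation}

We fix a $G$-stable set $\Omega\subset\{1,\dots,N\}$ and integer matrices $A$
and $B$ commuting with $G$, with rows $a_i$ and $b_i$. We assume that $A$ is
dominant, that $b_i$ is $i$-dominant for $i\in\Omega$, and that $b_i=0$ for
$i\notin\Omega$. Let $C=A+B$. From now on $I$ denotes a subset of $\Omega$.
The matrices $C$ and $A_I$ are dominant, and
\[
\det C=\sum_I\det A_I.
\]
Let $\cX=\bigsqcup_IX_{A_I}$ and $\cY=\bigsqcup_IY_{A_I}$. Since
$gA_Ig^{-1}=A_{gI}$, these are $G$-sets. We write their elements as pairs,
and order them by regarding $I$ as its characteristic vector.

We need a small invariant shift. We put
\[
\varepsilon:=\bigl(8\max_iC_{ii}\cdot\det C\bigr)^{-1},\qquad
\phi:=\varepsilon A\one.
\]
Let $\phi^I$ be obtained from $\phi$ by replacing the entries indexed by $I$
with $1/2$. For $(I,k)\in\cX$ we put $\theta_{I,k}=A_I^{-1}(k+\phi^I)$.

\begin{lem}\label{lem:generic}
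Let $\theta=\theta_{I,k}$. Then $b_i\cdot\theta\notin\frac12+\Z$ for
$i\notin I$, and $a_i\cdot\theta-\phi_i\notin\Z$ for $i\in I$.
\end{lem}
\begin{proof}
There is nothing to prove for $i\notin\Omega$. We have
$\theta=\theta^0+\varepsilon\theta'$, where $\theta^0\in(2\det A_I)^{-1}\Z^N$
and
\[
a_i\cdot(\theta'-\one)=0\quad(i\notin I),\qquad
b_i\cdot\theta'=0\quad(i\in I).
\]
Let $\mu$ be the largest of the numbers $|\theta'_i-1|$ $(i\notin I)$ and
$|\theta'_i|$ $(i\in I)$. All entries of $\theta'$ and of $\theta'-\one$ are
at most $1+\mu$ in absolute value. So the equations give $\mu<(1+\mu)/3$, that
is, $\mu<1/2$. By dominance again,
\[
0<b_i\cdot\theta'\le2C_{ii}\quad(i\in\Omega\setminus I),\qquad
0<a_i\cdot(\one-\theta')\le2C_{ii}\quad(i\in I).
\]
Thus $b_i\cdot\theta-\frac12$ and $a_i\cdot\theta-\phi_i$, respectively,
differ from an element of $(2\det A_I)^{-1}\Z$ by a nonzero number of absolute
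value at most $(4\det A_I)^{-1}$.
\end{proof}

\subsection{The unitary path}
For $0\le t<1$ we put
\[
h_t(z):=\frac{z+t}{1+tz},\qquad \kappa_t(z):=\frac{\sqrt{1-t^2}}{1+tz}.
\]
Write $h_t(e(s))=e(\beta_t(s))$, with $\beta_t$ continuous and $\beta_t(0)=0$.
Then $\beta_t(s+1)=\beta_t(s)+1$, and with $\tau=(1-t)/(1+t)$ we have
\begin{equation}\label{eq:beta}
\tan\pi\beta_t(s)=\tau\tan\pi s,\qquad
\kappa_t(e(s))=\beta_t'(s)^{1/2}\,e\Bigl(\frac{\beta_t(s)-s}2\Bigr).
\end{equation}
We define $\Phi_t\colon\R^N\to\R^N$ by
\[
\Phi_t(\theta)_i:=a_i\cdot\theta-\phi_i+\beta_t(b_i\cdot\theta).
\]
Its Jacobian matrix $J(\theta)$ has rows $a_i+\beta_t'(b_i\cdot\theta)b_i$, so
it is dominant. Since $\Phi_t(\theta)-C\theta$ is periodic, $\Phi_t$ is a
proper local diffeomorphism, and hence a diffeomorphism. For $k\in X_C$ we put
\[
\theta_t(k):=\Phi_t^{-1}(k)\in\R^N/\Z^N.
\]
These $\det C$ points are distinct, and $\theta_t(gk)=g\theta_t(k)$.

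For $y=(I,\eta)\in\cY$, let $\xi_y$ be the representative of $\eta$ modulo
${}^tA_I\Z^N$ of the form
\begin{equation}\label{eq:xi}
\xi_y=\sum_{i\notin I}u_ia_i+\sum_{i\in I}(a_i+u_ib_i),\qquad 0\le u_i<1.
\end{equation}
We put
\[
w_y(\theta):=e(\xi_y\cdot\theta)\prod_{i\in I}\kappa_t(e(b_i\cdot\theta)).
\]

\begin{defn}
We define the equivariant map $E_t\colon\C[\cY]\to\C[X_C]$ by
\[
(E_t\delta_y)(k):=\frac{w_y(\theta_t(k))}{\det J(\theta_t(k))^{1/2}}.
\]
\end{defn}

\begin{prop}\label{prop:unitary}
The map $E_t$ is unitary for $0\le t<1$.
\end{prop}
\begin{proof}
Both spaces have dimension $\det C$, so it suffices to prove that the
$E_t\delta_y$ are orthonormal. Let $y=(I,\eta)$ and $y'=(I',\eta')$, with
coordinates $u_i$ and $u'_i$ in \eqref{eq:xi}. The map $\Phi_t$ induces a
covering of $\R^N/\Z^N$. The image of the measure
$w_y\overline{w_{y'}}\,d\theta$ under it has a smooth density, whose value at
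$0$ is $\langle E_t\delta_y,E_t\delta_{y'}\rangle$. Summing its Fourier
coefficients, we get
\[
\langle E_t\delta_y,E_t\delta_{y'}\rangle
=\sum_{j\in\Z^N}\int_{\R^N/\Z^N}
w_y(\theta)\overline{w_{y'}(\theta)}\,e(j\cdot\Phi_t(\theta))\,d\theta.
\]
Fix $j$. For $i\in\Omega$ the integrand contains $h_t(z)^{j_i}$ with
$z=e(b_i\cdot\theta)$, multiplied by $\kappa_t(z)$ if $i\in I$ and by
$\overline{\kappa_t(z)}$ if $i\in I'$. Expand this factor in powers $z^{l_i}$.
For $i\notin\Omega$ put $l_i=0$. A term survives integration only if
\begin{equation}\label{eq:survive}
0=\xi_y-\xi_{y'}+\sum_i(j_ia_i+l_ib_i)=\sum_i(p_ia_i+q_ib_i).
\end{equation}
The exponents that can occur, and the pairs $(p_i,q_i)$, are as follows.
\[
\begin{array}{c|c|c}
\hline
&\text{possible exponents}&(p_i,q_i)\\
\hline
i\notin I\cup I'& j_il_i\ge0,\ \text{and $l_i=0$ if $j_i=0$}
 &(j_i+u_i-u_i',\ l_i)\\
i\in I\cap I'& j_il_i>0\ \text{or}\ j_i=0&(j_i,\ l_i+u_i-u_i')\\
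i\in I\setminus I'& j_i,l_i\ge0\ \text{or}\ j_i,l_i\le-1
 &(j_i+1-u_i',\ l_i+u_i)\\
i\in I'\setminus I& j_i,l_i\le0\ \text{or}\ j_i,l_i\ge1
 &(j_i+u_i-1,\ l_i-u_i')\\
\hline
\end{array}
\]
The middle column holds because $h_t$ and $\kappa_t$ are holomorphic on the
closed unit disc, while on the circle $h_t^{-1}=\overline{h_t}$,
$|\kappa_t|^2=zh_t'/h_t$ and $\kappa_t/h_t=z^{-1}\overline{\kappa_t}$.

In every case $p_iq_i\ge0$. By \eqref{eq:independent}, equation
\eqref{eq:survive} forces $p_i=q_i=0$ for all $i$. This cannot happen in the
last two rows. In the first two rows it means $j_i=l_i=0$ and $u_i=u_i'$.
Thus $y=y'$, and one term survives. Its value is $1$, since $|\kappa_t|^2$ has
mean $1$.
\end{proof}

\subsection{The two ends of the path}
For $y=(I,\eta)\in\cY$ we put
\[
P_0\delta_y:=e(\xi_y\cdot C^{-1}\phi)\,\delta_{\xi_y}\in\C[Y_C],\qquad
P_1\delta_y:=e(\xi_y\cdot A_I^{-1}\phi^I)\,\delta_y\in\C[\cY].
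\]
For $(I,k)\in\cX$ and $\theta=\theta_{I,k}$ we put
\begin{align*}
K(I,k)&:=\lfloor A\theta-\phi\rfloor+\lfloor B\theta+\tfrac12\one\rfloor,\\
Q\delta_{(I,k)}&:=
e\Bigl(\sum_{i\in I}\bigl(\tfrac14-\tfrac12\{a_i\cdot\theta-\phi_i\}\bigr)\Bigr)
\delta_{K(I,k)}\in\C[X_C].
\end{align*}
The indices $\xi_y$ and $K(I,k)$ are reduced into $Y_C$ and $X_C$.

\begin{prop}\label{prop:ends}
The maps $P_0$, $P_1$ and $Q$ are equivariant isomorphisms of the kind
considered in Lemma \ref{lem:monomial}, and
\[
E_0=F_CP_0,\qquad \lim_{t\to1}E_t=Q\Bigl(\bigoplus_IF_{A_I}\Bigr)P_1.
\]
\end{prop}
\begin{proof}
The formulas defining the three maps are equivariant and elementary.
Since $\theta_0(k)=C^{-1}(k+\phi)$, we have $E_0=F_CP_0$. So $P_0$ is
invertible by Proposition \ref{prop:unitary}.

Fix $(I,k)$, and let $K=K(I,k)$ and $\theta^*=\theta_{I,k}$. For $j\in\Z$,
\eqref{eq:beta} gives
\begin{align*}
\beta_t(s)&=j+\pi^{-1}\arctan(\tau\tan\pi s)&&(|s-j|<\tfrac12),\\
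\beta_t^{-1}(s)&=j+\tfrac12-\pi^{-1}\arctan(\tau\cot\pi s)&&(j<s<j+1).
\end{align*}
Both expressions extend smoothly across $\tau=0$, where they are locally
constant in $s$. We write the equation $\Phi_t(\theta)=K$ as
\begin{align*}
a_i\cdot\theta-\phi_i+\beta_t(b_i\cdot\theta)&=K_i&&(i\notin I),\\
b_i\cdot\theta-\beta_t^{-1}(K_i+\phi_i-a_i\cdot\theta)&=0&&(i\in I).
\end{align*}
For $i\in I$ we have $b_i\cdot\theta^*=k_i+\frac12$ and
$K_i+\phi_i-a_i\cdot\theta^*=k_i+1-\{a_i\cdot\theta^*-\phi_i\}$.
By Lemma \ref{lem:generic}, the system is smooth near
$(\theta,\tau)=(\theta^*,0)$. It is satisfied there, with Jacobian matrix
$A_I$. By the implicit function theorem, $\theta_t(K)\to\theta^*$. Along this
solution,
\begin{equation}\label{eq:limits}
\beta_t'(b_i\cdot\theta)\to0\quad(i\notin I),\qquad
\beta_t'(b_i\cdot\theta)\to\infty\quad(i\in I),
\end{equation}
and for $i\in I$ the difference $\beta_t(b_i\cdot\theta)-b_i\cdot\theta$ tends
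to $\frac12-\{a_i\cdot\theta^*-\phi_i\}$.

By Lemma \ref{lem:generic}, the point $\theta^*$ modulo $\Z^N$ determines
$(I,k)$. Hence $K\colon\cX\to X_C$ is injective, and so bijective. Finally,
\[
\det J(\theta)=\sum_{I'}\det A_{I'}\prod_{i\in I'}\beta_t'(b_i\cdot\theta),
\]
and by \eqref{eq:limits} the term $I'=I$ dominates. Let $y=(I',\eta)$.
By \eqref{eq:beta}, $(E_t\delta_y)(K)$ tends to $0$ if $I'\ne I$. If $I'=I$,
it tends to
\[
(\det A_I)^{-1/2}e(\xi_y\cdot\theta^*)
\prod_{i\in I}e\bigl(\tfrac14-\tfrac12\{a_i\cdot\theta^*-\phi_i\}\bigr).
\]
This is the asserted limit.
\end{proof}

\section{The reciprocity law}\label{sec:rec}

The goal of this section is to follow the argument of $\det_{G,\rho}E_t$ along
the path. For $g\in G$, let $V_{g,\sigma}\subset\C^N$ be the eigenspace of $g$
with eigenvalue $\sigma$. For a dominant matrix $J$ commuting with $g$, let
$\alpha_{g,\sigma}(J)$ be the sum of the arguments, taken in $(-\pi/2,\pi/2)$,
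of the eigenvalues of $J$ on $V_{g,\sigma}$. This is a continuous branch of
$\arg\det(J|V_{g,\sigma})$.

\begin{defn}\label{defn:Lambda}
For $\sigma\ne1$ we put
\[
c_{g,\sigma}:=\operatorname{Re}
\Bigl(\overline{\rho(g)}\,\frac{\sigma}{\sigma-1}\Bigr).
\]
For a dominant integer matrix $A$ commuting with $G$ we put
\[
\Lambda(G,\rho,A):=\frac1{|G|}\sum_{g\in G}|X_A^g|
\sum_{\sigma\ne1}c_{g,\sigma}\alpha_{g,\sigma}(A),
\]
and define $\omega(G,\rho,A)\in\R/\Z$ by
$\det_{G,\rho}F_A=\exp(i\Lambda(G,\rho,A))\,e(\omega(G,\rho,A))$.
\end{defn}

\begin{thm}\label{thm:reciprocity}
Let $A$, $B$ and $\Omega$ be as in Section \ref{sec:deform}. Then
\[
\omega(G,\rho,A+B)=\sum_{I\bmod G}\omega(G_I,\rho,A_I)+q,\qquad
e(q)=\frac{\det_{G,\rho}Q\cdot\det_{G,\rho}P_1}{\det_{G,\rho}P_0}.
\]
\end{thm}

By Lemma \ref{lem:monomial}, this contains Theorem \ref{thm:intro_rec}.

\subsection{Complex values of $t$}
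Let $\cA=\C[t,t^{-1},(1-t^2)^{-1}]$. We write $z_i=x^{b_i}$ and put
\[
f_i:=e(-\phi_i)x^{a_i}(z_i+t)-(1+tz_i),\qquad
\cR:=\cA[x_1^{\pm1},\dots,x_N^{\pm1}]/(f_1,\dots,f_N).
\]
The elements $z_i+t$ and $1+tz_i$ are units of $\cR$. Indeed, if one of them
vanishes at a point then so does the other, and then $t^2=1$. So the equations
may be written $U_i=1$, where $U_i=e(-\phi_i)x^{a_i}h_t(z_i)$. Let
\[
J:=\bigl(x_jU_i^{-1}\partial U_i/\partial x_j\bigr),\qquad
\tilde w_y:=x^{\xi_y}\prod_{i\in I}(1+tz_i)^{-1}\quad(y=(I,\eta)\in\cY).
\]
For $0<t<1$ and $x_j=e(\theta_j)$, this $J$ is the previous one, and
$\tilde w_y$ is a positive multiple of $w_y$.

\begin{lem}\label{lem:basis}
The $\cA$-algebra $\cR$ is generically \'etale, and it is a free module with
basis $(\tilde w_y)_{y\in\cY}$.
\end{lem}
\begin{proof}
Consider a solution in a valued field in which the elements of $\cA$ are
integral. Let $v$ be the vector of valuations of the $x_j$. If $a_i\cdot v$ and
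$b_i\cdot v$ are both nonzero, then exactly one of the four terms of $f_i$ has
least valuation, which is impossible. For $i\notin\Omega$ the equation
$f_i=0$ gives $a_i\cdot v=0$. Hence $A_Iv=0$ for some $I$, and $v=0$.
Therefore the $x_j^{\pm1}$ are integral over $\cA$, and $\cR$ is finite over
$\cA$. Being defined by $N$ equations in $N$ variables, it is a complete
intersection, flat over $\cA$. So it is free.

By Bernstein's theorem \cite{bernstein}, the number of isolated solutions in
$(\C^\times)^N$, counted with multiplicity, is at most the mixed volume of the
Newton polytopes. These are the sums of segments $[0,a_i]+[0,b_i]$, whose
mixed volume is $\sum_I\det A_I=\det C$. For $0<t<1$ we have found $\det C$
distinct solutions. Hence $\cR$ has rank $\det C$ and is generically \'etale.

We use a theorem of Tate \cite[Appendix]{mr}: for a finite flat complete
intersection, the trace is the Jacobian determinant times a generator of the
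dual module. Here the Jacobian determinant of the $f_i$ is a unit times
$\det J$. Thus $(f,f')\mapsto\Tr(ff'/\det J)$ is a pairing
$\cR\times\cR\to\cA$. Let $\tilde w_y^*$ be obtained from $\tilde w_y$ by
$x\mapsto x^{-1}$. Proposition \ref{prop:unitary} gives
\[
\Tr(\tilde w_y\tilde w_{y'}^*/\det J)=
\begin{cases}(1-t^2)^{-|I|}&y=y',\\0&y\ne y',\end{cases}
\]
for $0<t<1$, and hence identically. This matrix is invertible over $\cA$.
So the matrix expressing the $\tilde w_y$ in a basis of $\cR$ is invertible too.
\end{proof}

Let $t_0\in\C\setminus\{0,\pm1\}$ and $\cO=\C[[s]]$. Substitute $t=t_0+s^\nu$,
with $\nu$ chosen so that all solutions are defined over $\cO$. Let $Z$ be the
set of these solutions. Then $R=\cR\otimes_\cA\cO$ embeds in $\cO^Z$, and
$\cT=\cO^Z/R$ has finite dimension over $\C$. Let $R_g$ be the quotient of $R$
by the equations $gx=x$.

\begin{lem}\label{lem:trace}
For $g\in G$, the ring $R_g$ embeds in $\cO^{Z^g}$ with finite codimension
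$d_g$, and
\[
\tr(g|\cT)=d_g+\sum_{z\in Z^g}\sum_{\sigma\ne1}
\frac{\sigma}{\sigma-1}\,\ord_s\det(J(z)|V_{g,\sigma}).
\]
\end{lem}
\begin{proof}
All the modules decompose according to the solutions at $t=t_0$. A solution
not fixed by $g$ contributes to neither side. So we localize at a fixed one,
$x^0$, and keep the same notation. Then $R=\cO[[u]]/(v)$, where
$u_i=\log(x_i/x_i^0)$ and $v_i=U_i-1$. Pass to an eigenbasis of $g$, and write
$u=(u',u'')$ and $v=(v',v'')$. Here $u'$ and $v'$ are invariant, while $g$
multiplies $u''_j$ and $v''_j$ by $\sigma_j\ne1$. Let $W$ be a vector space on
which $g$ has the eigenvalues $\sigma_j$, and let $\Pi=\prod_j(1-\sigma_j)$.

For an $\cO[[u]]$-module $M$ put $H_q(M)=\Tor_q(M,\cO[[u]]/(u''))$. The Koszul
complex of $u''$ gives
\begin{equation}\label{eq:euler}
\sum_q(-1)^q\tr(g|H_q(\cT))=\Pi\cdot\tr(g|\cT).
\end{equation}

The $v''_j$ vanish on $u''=0$, so $v''=\Gamma u''$ for a matrix $\Gamma$.
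Hence $R_g=\cO[[u']]/(v')$. This ring is finite over $\cO$ and has as many
equations as variables. So $v'$ is a regular sequence on $\cO[[u']]$, and
$R_g$ is free over $\cO$. Its generic fibre is the ring of functions on $Z^g$.
This proves the first assertion. The Koszul complex of $v$ now gives
\[
H_q(R)=R_g\otimes\textstyle\bigwedge^qW.
\]

Consider the summand $\cO$ of $\cO^Z$ belonging to a solution $z$. If
$z\in Z^g$, its $H_q$ is $\cO\otimes\bigwedge^qW$. Comparing the two Koszul
complexes, we see that the map to it from $H_q(R)$ is evaluation at $z$
followed by $\bigwedge^q\Gamma(z)$. The matrix $\Gamma(z)$ is the direct sum of
the blocks $J(z)|V_{g,\sigma}$ with $\sigma\ne1$. If $z\notin Z^g$, then
$u''(z)\ne0$, and so its $H_q$ has finite dimension. The element $g$ permutes
these last summands and fixes none of them, so their sum has trace zero.

It follows that $H_q(R)\to H_q(\cO^Z)$ is injective for every $q$. Its cokernel
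is therefore $H_q(\cT)$, and
\[
\tr(g|H_q(\cT))=d_g\tr\bigl(g|\textstyle\bigwedge^qW\bigr)
+\displaystyle\sum_{z\in Z^g}
\tr\bigl(g|\operatorname{coker}\textstyle\bigwedge^q\Gamma(z)\bigr).
\]
Put each block of $\Gamma(z)$ in Smith normal form, with diagonal entries
$s^{m_j}$. The alternating sum over $q$ of the last trace is
\[
\sum_{T}(-1)^{|T|}\Bigl(\sum_{j\in T}m_j\Bigr)\prod_{j\in T}\sigma_j
=\Pi\sum_j m_j\frac{\sigma_j}{\sigma_j-1},
\]
where $T$ runs through all sets of indices $j$. We substitute this in
\eqref{eq:euler} and divide by $\Pi$.
\end{proof}

\subsection{The variation of the argument}

\begin{prop}\label{prop:constant}
For $0\le t<1$ let
\[
\Lambda_t:=\frac1{|G|}\sum_{g\in G}\sum_{k\in X_C^g}\sum_{\sigma\ne1}
c_{g,\sigma}\alpha_{g,\sigma}\bigl(J(\theta_t(k))\bigr).
\]
Then $\exp(-i\Lambda_t)\det_{G,\rho}E_t$ is independent of $t$.
\end{prop}
\begin{proof}
Let $D(t)$ be $\det_{G,\rho}$ of the map which evaluates the $\tilde w_y$ at
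the solutions. On $(0,1)$ it has the same argument as $\det_{G,\rho}E_t$. It is
an algebraic function of $t$. Monodromy permutes the solutions equivariantly,
and so multiplies $D$ by roots of unity of order dividing $2|G|$. Hence
$D^{2|G|}$ is a rational function. So is
\[
\Pi_{g,\sigma}(t):=\prod_{z\in Z^g}\det(J(z)|V_{g,\sigma}).
\]
None of these functions has a zero or a pole on $(0,1)$. We can write
\[
d\log D-\frac1{|G|}\sum_g\sum_{\sigma\ne1}c_{g,\sigma}\,d\log\Pi_{g,\sigma}
=\sum_{t_0\in\C}\frac{a(t_0)}{t-t_0}\,dt,
\]
a finite sum with real coefficients $a(t_0)$.

Suppose that $t_0$ is not real. By Lemma \ref{lem:basis},
\[
\ord_sD=\dim\cT_\rho=\frac1{|G|}\sum_g\overline{\rho(g)}\tr(g|\cT).
\]
We insert Lemma \ref{lem:trace}. Since
$\Pi_{g^{-1},\bar\sigma}=\Pi_{g,\sigma}$, the coefficients
$\overline{\rho(g)}\sigma/(\sigma-1)$ may be replaced by their real parts.
This gives
\[
\nu\,a(t_0)=\frac1{|G|}\sum_g\overline{\rho(g)}\,d_g.
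\]
Consider the automorphism which conjugates the constants, fixes $t$, and sends
$x$ to $x^{-1}$. It multiplies each $f_i$ by a unit and commutes with $G$.
Hence the integers $d_g$ are the same at $t_0$ and at $\bar t_0$, and
$a(\bar t_0)=a(t_0)$.

The differential above is therefore real on $(0,1)$. Its imaginary part is
$d(\arg D-\Lambda_t)$. This proves the proposition for $0<t<1$, and the case
$t=0$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reciprocity}]
We have $\Lambda_0=\Lambda(G,\rho,C)$. To find the limit of $\Lambda_t$, note
that $\alpha_{g,\sigma}(J)$ is unchanged if we multiply $J$ on the left by a
positive diagonal matrix commuting with $g$. Indeed, such matrices form a
connected set, and they multiply $\det(J|V_{g,\sigma})$ by positive numbers.

Let $K=K(I,k)$ be fixed by $g$. Then $g$ fixes $I$ and $k$. For each $i\in I$,
divide the $i$th row of $J(\theta_t(K))$ by $\beta_t'(b_i\cdot\theta_t(K))$.
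By \eqref{eq:limits}, the resulting matrix tends to $A_I$. Hence
\[
\lim_{t\to1}\Lambda_t
=\frac1{|G|}\sum_I\sum_{g\in G_I}|X_{A_I}^g|
\sum_{\sigma\ne1}c_{g,\sigma}\alpha_{g,\sigma}(A_I)
=\sum_{I\bmod G}\Lambda(G_I,\rho,A_I).
\]
The theorem now follows from Propositions \ref{prop:ends} and
\ref{prop:constant} and Lemma \ref{lem:block}.
\end{proof}

\section{Computation of the determinants}\label{sec:alg}

We first turn the reciprocity law into an algorithm for matrices close to a
diagonal one. Then we reduce the general problem to that case.

\subsection{Admissible matrices}
Let $L=4N$. We call an integer matrix \emph{admissible} if, for each $i$, its
$i$th row $c$ satisfies
\[
c_i\ge L,\qquad 8\off_i(c)\le c_i+L+1.
\]
Admissible matrices are dominant.

\begin{prop}\label{prop:admissible}
Fix $N$. For admissible $C$, the numbers $\det_{G,\rho}F_C$ are computable, for
all cyclic permutation groups $G$ commuting with $C$ and all $\rho$.
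\end{prop}
\begin{proof}
The number $\Lambda(G,\rho,C)$ is computable, since it involves only lattice
point counts and eigenvalues of matrices of bounded size. So we compute
$\omega(G,\rho,C)$, for all $G$ and $\rho$ together.

Call the $i$th row $c$ \emph{large} if $c_i>3L$, and let $\Omega$ be the set of
indices of the large rows. There are only finitely many admissible matrices
with no large row, and we treat these directly. Write a large row as
$c=2c'+d$, where $d_i\in\{L,L+1\}$, and $d_j$ is $0$ or the sign of $c_j$ for
$j\ne i$. Parity determines $d$ uniquely, so the rule is equivariant. The row
$d$ is admissible and not large. The row $c'$ is admissible, because
$c_i'\ge L$ and
\[
8\off_i(c')\le4\off_i(c)\le\tfrac12(c_i+L+1)\le c_i'+L+1.
\]

For $I\subset\Omega$, let $C^I$ be obtained from $C$ by replacing $c$ with $d$
in the rows indexed by $I$, and with $c'$ in the rows indexed by
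$\Omega\setminus I$. We apply Theorem \ref{thm:reciprocity} twice. First we use
the decomposition $c=2c'+d$ in all large rows. Then, for each resulting
matrix, we use $2c'=c'+c'$ in the rows indexed by $\Omega\setminus I$. In the
second application every matrix on the right side equals $C^I$. Thus each
$\omega(G,\rho,C)$ is a computable rational number plus a bounded number of
values of $\omega$ at the admissible matrices $C^I$.

Every large diagonal entry is at least halved at each step, so the recursion
has depth $h=O(\log\max_iC_{ii})$. For $I\ne\emptyset$ the matrix $C^I$ has
fewer large rows than $C$. Hence the recursion tree has $O(h^{N+1})$ nodes.
Rounding errors grow by a bounded factor at each level, so $O(h)$ extra digits
suffice.
\end{proof}

\subsection{General modules}
Let $G$ have order $n$. A finite $G$-module $M$ will be given as $X_A$, with
$A$ of bounded size, together with an integer matrix describing the action of
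a generator. For a subgroup $H$ and a character $\rho$ of $H$, we define
$\vartheta_{H,\rho}(M)\in\R/\Z$ by
\[
\det\nolimits_{H,\rho}F_A=e(\vartheta_{H,\rho}(M)).
\]
An isomorphism given by an integer matrix is an elementary map, and so is its
dual. By Lemma \ref{lem:monomial}, it changes $\vartheta_{H,\rho}$ by a
computable rational number.

\begin{lem}\label{lem:sum}
Let $M'^\vee$ be the dual of $M'$. There is a computable rational number $q$
with
\[
\vartheta_{H,\rho}(M\oplus M')
=\sum_{y\in H\backslash M'^\vee}\vartheta_{H_y,\rho}(M)
+\sum_{x\in H\backslash M}\vartheta_{H_x,\rho}(M')+q.
\]
The numbers of orbits with a given stabilizer are also computable.
\end{lem}
\begin{proof}
The Fourier transform of $M\oplus M'$ is $(1\otimes F')(F\otimes1)$, where $F$
and $F'$ are those of $M$ and $M'$. We apply Lemma \ref{lem:block} to each
factor, and Lemma \ref{lem:monomial} to the changes of ordering. The least
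elements of the orbits with a given stabilizer form an elementary set.
\end{proof}

For $d\mid n$, we let the generator of $G$ act on $\Z[\zeta_d]$ by
$\zeta_d=e(1/d)$.

\begin{thm}\label{thm:algorithm}
Fix $n$. Let $M$ be a direct sum of a bounded number of modules
$\Z[\zeta_d]/\ga$, where $d\mid n$ and $\ga$ is an ideal prime to $n$, given by
a basis. Then all the numbers $\vartheta_{H,\rho}(M)$ are computable.
\end{thm}

Taking $d=n$ and $\ga=(m,\zeta_n-r)$ and using \eqref{eq:Delta}, we obtain
Theorem \ref{thm:intro_alg}.

\begin{proof}
We use induction on $n$. By Lemma \ref{lem:sum} it suffices to treat one
summand. The case $n=1$ follows from Proposition \ref{prop:admissible} with
$N=1$. If $d<n$, the action factors through a smaller group, and the induction
hypothesis applies. So let $n>1$, $\go=\Z[\zeta_n]$ and $M=\go/\ga$. We put
$f=\varphi(n)$.

\medskip\noindent
{\bf (I)} \emph{A multiple of $\ga$ close to a rational integer.}
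Let $\gc$ be an ideal prime to $n$, and let $\gl=n\ga\gc$. Every nonzero
element of $\gl$ has length $\gg\Nm\gl^{1/f}$. Hence all vectors of an
LLL-reduced basis \cite{lll} of $\gl$ have length $O(\Nm\gl^{1/f})$.

Let $c$ be a large constant depending only on $n$, and let $\ell$ be the least
integer such that $\ell\ge c\Nm\gl^{1/f}$ and $\ell\equiv1\bmod n$. Choose a
class modulo $\gl$ which lies in $\ga$ and is $1$ modulo $n$. By rounding in
the reduced basis, we find $\gamma$ in this class such that all conjugates of
$\gamma-\ell$ are $O(\Nm\gl^{1/f})$. The implied constant does not depend on
$c$. Then $(\gamma)=\ga\gb$, where $\Nm\gb\le c'\Nm\gc$ and $c'$ depends only
on $n$.

We can arrange that $\gb$ is bounded and prime to $\ga$. If all prime factors
of $\ga$ have norm greater than $c'$, we take $\gc=\go$. If all have norm at
most $c'$, we let $\gc$ be their product, and choose the class outside
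$\ga\mathfrak p$ for every prime $\mathfrak p\mid\gc$. A general $\ga$ is a
coprime product of two such ideals, found by trial division. By Lemma
\ref{lem:sum} we may treat them separately.

\medskip\noindent
{\bf (II)} \emph{The module $\go/(\gamma)$.}
Let $\ell_j=\ell+nj$ for $0\le j\le n$. Let $\lambda_j\in\mathbb Q[G]$ have
component $\gamma$ in $\mathbb Q(\zeta_n)$, and component $\ell_j$ in
$\mathbb Q(\zeta_d)$ for every proper divisor $d$ of $n$. The idempotents of
$\mathbb Q[G]$ lie in $n^{-1}\Z[G]$, and $\gamma\equiv\ell_j\bmod n$. So
$\lambda_j\in\Z[G]$. The coefficients of $\lambda_j-\ell_j$ are
$O(\Nm\gl^{1/f})$, independently of $c$. Hence, for $c$ large enough,
multiplication by $\lambda_j$ on $\Z[G]=\Z^n$ is an admissible matrix. Its
determinant is prime to $n$, so
\[
\Z[G]/(\lambda_j)\cong\go/(\gamma)\oplus M_j,\qquad
M_j:=\bigoplus_{d\mid n,\ d<n}\Z[\zeta_d]/(\ell_j).
\]
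Proposition \ref{prop:admissible} applies to the left side, and the induction
hypothesis applies to $M_j$. By Lemma \ref{lem:sum}, we can compute
\begin{equation}\label{eq:combination}
\sum_{K\subset H}p_K(\ell_j)\,\vartheta_{K,\rho}(\go/(\gamma)),
\end{equation}
where $p_K(\ell_j)$ is the number of $H$-orbits in $M_j^\vee$ with stabilizer
$K$.

Since $\ell_j$ is prime to $n$, a subgroup $K$ fixes exactly $\ell_j^{k}$
elements of $M_j^\vee$, where $k<n$ depends only on $K$. By M\"obius
inversion, $p_K$ is a polynomial of degree less than $n$, with $p_H(1)=1$ and
$p_K(1)=0$ for $K\ne H$. The numbers $\ell_j$ are consecutive terms of an
arithmetic progression which contains $1$. Newton's interpolation formula
therefore gives integers $q_j=\ell^{O(1)}$ such that
$\sum_jq_jp(\ell_j)=p(1)$ for every polynomial $p$ of degree at most $n$.
The corresponding combination of the sums \eqref{eq:combination} is
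$\vartheta_{H,\rho}(\go/(\gamma))$.

\medskip\noindent
{\bf (III)} \emph{Removing $\gb$.}
We have $\go/(\gamma)\cong\go/\ga\oplus\go/\gb$. The group $G$ acts freely on
the nonzero elements of both summands and of their duals. Write $\vartheta_1$
for the invariant attached to the trivial subgroup. Lemma \ref{lem:sum} gives
\begin{align*}
\vartheta_{H,\rho}(\go/(\gamma))
={}&\vartheta_{H,\rho}(\go/\ga)+\vartheta_{H,\rho}(\go/\gb)\\
&+\frac{\Nm\gb-1}{|H|}\vartheta_1(\go/\ga)
+\frac{\Nm\ga-1}{|H|}\vartheta_1(\go/\gb)+q.
\end{align*}
The terms involving $\go/\gb$ are determinants of bounded size. The number
$\vartheta_1(\go/\ga)$ is computable from the Smith normal form and the case
$n=1$. So we can solve for $\vartheta_{H,\rho}(\go/\ga)$. All integer
coefficients in (II) and (III) are $\Nm\ga^{O(1)}$, so $O(\log\Nm\ga)$ extra
digits suffice.
\end{proof}

\section{Prime moduli and Gauss sums}\label{sec:gauss}

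Finally we prove Corollary \ref{cor:gauss}. Let $p$, $r$, $S$ and $\chi$ be as
in the introduction. Let $G=\langle r\rangle\subset\F_p^\times$ and
$\rho(r)=e(-1/n)$. Let $F$ be the Fourier transform of $\F_p$. The group $G$
acts on $X=\F_p$ by multiplication, and on $Y=\F_p$ by the inverse action.
The corollary follows from Theorem \ref{thm:algorithm} and the next identity.

\begin{prop}\label{prop:gauss}
We have
\[
\frac{\det_{G,\rho}F}{\det_{G,1}F}
=-\chi(-n)\,\frac{g(\chi)}{w(\chi)\sqrt p}.
\]
\end{prop}
\begin{proof}
Write $D(E)=\det_{G,\rho}E/\det_{G,1}E$ and $k=(p-1)/n$. Define an equivariant
map $\iota\colon\C[X]\to\C[Y]$ by $(\iota f)(\xi)=f(1/\xi)$, where $1/0=0$.
For $s\in S$, let $s'\in S$ represent the orbit of $1/s$. Then $ss'\in G$ and
$\iota f_s=\rho(ss')^{-1}f_{s'}$. The sign of the permutation $s\mapsto s'$
cancels in the quotient. Since $\prod ss'=(\prod s)^2$, we get
$D(\iota)=w(\chi)$.

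The map $F\iota$ is an endomorphism of $\C[X]$. A nontrivial character $\eta$
of $\F_p^\times$ is an eigenvector, with eigenvalue $g(\bar\eta)/\sqrt p$. On
the span of $\delta_0$ and the constant function, $F\iota$ has determinant
$-1$. Choose a character $\eta_0$ whose restriction to $G$ is $\bar\rho$. Then
$\eta_0^k=\chi$, and
\[
D(F\iota)=-\frac1{\sqrt p}\cdot
\frac{\prod_{\eta^k=1}g(\eta_0\eta)}{\prod_{\eta^k=1,\ \eta\ne1}g(\eta)}.
\]
By the Davenport--Hasse product formula \cite[\S11.3]{bew}, the quotient of
the two products is $\bar\eta_0(k^k)g(\eta_0^k)=\bar\chi(k)g(\chi)$.
Since $kn\equiv-1\bmod p$, we have $\bar\chi(k)=\chi(-n)$.
\end{proof}

\begin{rem}
For example, let $n=3$, $p=7$ and $r=2$. Then $S=\{1,3\}$ and
$w(\chi)=\chi(-3)=e(1/3)$. Direct calculation gives
\[
\det\nolimits_{G,\rho}F\approx0.444+0.896i,\qquad
\det\nolimits_{G,1}F=-i,\qquad
g(\chi)/\sqrt7\approx0.896-0.444i,
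\]
in agreement with the proposition.
\end{rem}

\end{document}
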